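\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Intuitive Bidding with Position-Dependent Markovian Users}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An advertiser in a sponsored search auction expects that a higher bid will not move her ad down the page. Aggarwal, Feldman, Muthukrishnan and P\'al proved that the most efficient assignment has this property for a Markovian user whose chance of reading on depends only on the ad just seen. They also computed the assignment of $n$ ads to $k$ positions in $O(n\log n+k^2\log^2 n)$ time.

Users also tire as they go down the page, which is modeled by giving each position its own multiplier. Does bidding remain intuitive?

We prove that it does for every log-concave sequence of multipliers, and that in general it can fail with four positions, but not with three. When the multipliers come from a curve describing attention as a function of depth, we give an exact answer: position is monotone in bid for every ad height and number of positions if and only if the curve is log-concave. For the original model we also compute the optimal assignment in $O(n\log k)$ time, and prove a matching lower bound for algebraic computation trees.
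\end{abstract}

\section{Introduction}

Search engines sell the ad positions on a results page by auction. The value of a position depends on how the user reads the page, and hence on the ads shown above it. Aggarwal, Feldman, Muthukrishnan and P\'al~\cite{AFMP}, and independently Kempe and Mahdian~\cite{KM}, described this dependence by a Markov process: the user reads from the top, and after ad $i$ goes on with probability $q_i$.

In this model the most efficient assignment is not obtained by taking the ads with the best scores. Nevertheless, the main theorem of~\cite{AFMP} says that it allows {\em intuitive bidding}: an advertiser who raises her bid loses neither clicks nor position. Monotonicity of clicks is a general consequence of efficiency. Monotonicity of position is not, since a low position beneath harmless ads can get more clicks than a high position beneath an ad that drives users away. In this paper we ask how far that theorem extends.

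\paragraph{Modeling Position Effects}
One extension suggested in~\cite{AFMP} is to let the continuation probability depend on position. We use its standard form, due to Kempe and Mahdian~\cite{KM}: the probability of looking at position $j$ is multiplied by a factor $\lambda_j$ that does not increase with $j$. The multipliers are {\em log-concave} if $\lambda_{j+1}/\lambda_j$ does not increase either, so that the user's patience only wears thinner. Constant multipliers give the model of~\cite{AFMP}, and geometric ones reduce to it. Linear and Gaussian decay are log-concave, while a power law is not.

\paragraph{Intuitive Bidding}
Our main result (Theorem~\ref{thm:main}) is that position is monotone in bid for all log-concave multipliers. The proof in~\cite{AFMP} starts from a single index that orders any chosen set of ads. Here there is no such index, because the better order of two ads depends on where they appear. We show instead that any two optimal orders split into common blocks, in each of which the ad with the largest $q_i$ travels from one end to the other.

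\paragraph{Limits of Intuitive Bidding}
The theorem is false for arbitrary multipliers. There is a counterexample with four positions, which is the smallest possible number, and every power law fails once there are enough positions. Moreover, suppose that $\Lambda(t)$ is the probability that the user is willing to scroll to depth $t$, and that the multipliers are obtained by sampling $\Lambda$ once per ad. With no regularity assumption on $\Lambda$, bidding is intuitive for all ad heights and all numbers of positions {\em if and only if} $\Lambda$ is log-concave (Theorem~\ref{thm:iff}).

\paragraph{Running Time}
We also determine the cost of finding the optimal assignment in the original model. It is $\Theta(n\log k)$ for all $2\le k\le n$, where the lower bound is for algebraic computation trees (Theorem~\ref{thm:time}). The best earlier bounds we know of are $O(n\log n+k^2\log^2 n)$~\cite{AFMP} and $O(nk)$~\cite{KH}. Both are at least quadratic when $k$ is proportional to $n$.

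\subsection{Related Work}
Work on position multipliers has concentrated on approximation and truthfulness. Kempe and Mahdian~\cite{KM} gave approximation algorithms, and Farina and Gatti~\cite{FG} studied algorithms, mechanisms and equilibria. Chen, Li and Yang~\cite{CLY} and Brubach, Grammel, Ma and Srinivasan~\cite{BGMS} treat the same objective as product ranking with a random attention span. Log-concavity is the increasing failure rate assumption of~\cite{CLY}. Recent truthful approximations for cascade models~\cite{B+,JGC} concern monotonicity of click probability. We know of no extension of the position monotonicity theorem of~\cite{AFMP}.

Without multipliers, the assignment problem also arises in scheduling unreliable jobs~\cite{Stadje} and in choosing college applications~\cite{CS,KH}, where the greedy algorithm is known to be optimal. Our algorithm builds on the dynamic program of~\cite{AFMP,KM} and the oracle of~\cite{AFMP}, and borrows two further ideas. Keeping a dynamic program with a threshold transition in a balanced tree is a programming-contest technique (see Codeforces problem 573E). Splitting the input into small groups is the idea behind Chan's convex hull algorithm~\cite{Chan}.

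\subsection{Outline}
Section~\ref{sec:model} gives the model. Section~\ref{sec:props} develops the structure of optimal assignments and proves monotonicity. Section~\ref{sec:fail} contains the counterexamples and the characterization. Section~\ref{sec:alg} treats running time, and Section~\ref{sec:concl} lists what remains open.

\section{Markov User Model with Position Multipliers}
\label{sec:model}

There are $k$ positions and $n\ge k$ bidders. Ad $i$ has a click-through rate $p_i$, a continuation probability $q_i\in[0,1]$ and a bid $b_i\ge0$. Its {\em ecpm} is $e_i=p_ib_i$, and we often identify the ad with the pair $(e_i,q_i)$. The positions have multipliers $1\ge\lambda_1\ge\dots\ge\lambda_k>0$. Position $1$ is the {\em highest}, and an unassigned ad is regarded as being in position $k+1$.

In an assignment $(x_1,\dots,x_k)$ of distinct ads, the user looks at $x_j$ with probability $\lambda_jq_{x_1}\cdots q_{x_{j-1}}$. We call this the {\em reach} of $x_j$. An unassigned ad has reach $0$, and the click probability of ad $i$ is $p_i$ times its reach. An assignment is {\em optimal} if it maximizes the value
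$$
\sum_{j=1}^k\lambda_j\,q_{x_1}\cdots q_{x_{j-1}}\,e_{x_j}.
$$
With VCG prices, any rule that selects optimal assignments gives a truthful auction.

Put $\gamma_j=\lambda_{j+1}/\lambda_j$, so that a user who sees ad $i$ in position $j$ continues with probability $\gamma_jq_i$. The multipliers are {\em log-concave} if $\gamma_1\ge\dots\ge\gamma_{k-1}$. They are {\em position-monotone} if, for every set of bidders, one can select an optimal assignment for each bid vector so that no bidder ever moves to a lower position by raising only her own bid. The selection serves only to break ties. Some tie-breaking is needed even for constant multipliers, since the order below an ad with $q_i=0$ is irrelevant to the value.

\section{Properties of Optimal Assignments}
\label{sec:props}

Until Section~\ref{sec:mono} we work with {\em strict} instances. In these, all ecpms are positive, the $q_i$ are distinct and lie in $(0,1)$, and there are infinitely many positions, with
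$$
1>\gamma_1>\gamma_2>\dots>0.
$$
Every ad is placed, so only the order is in question. The general log-concave case will follow by perturbation.

\subsection{Notation for Lists}

For a list $Y=(y_1,\dots,y_r)$ placed in positions $s,\dots,s+r-1$, let
$$
V_s(Y)=\sum_{l=1}^r e_{y_l}\prod_{u<l}\gamma_{s+u-1}q_{y_u},
\qquad
\rho_s(Y)=\prod_{u=1}^r\gamma_{s+u-1}q_{y_u}.
$$
These are the value of $Y$ and the probability of getting past it, given that position $s$ is reached. The list is {\em $s$-optimal} if it maximizes $V_s$ among all orders of the same ads. We omit $s$ when the starting position is understood.

We have $V_s(X,Y)=V_s(X)+\rho_s(X)V_{s+|X|}(Y)$, and $\rho_s(X)$ is positive and independent of the order of $X$. This gives the {\em segment rule}: a contiguous segment of an optimal list is optimal for the positions it occupies, and replacing it by another optimal order of its ads keeps the whole list optimal.

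We use the same letter for a list and its set of ads. A list {\em begins with} $X$ if its first $|X|$ entries are the ads of $X$ in some order, and {\em ends with} $X$ is defined likewise. The {\em leader} of a set of ads is the one with the largest continuation probability.

\subsection{Adjusted ECPM at a Position}

The adjusted ecpm of~\cite{AFMP} now depends on position. Define
$$
a_j(z)=\frac{e_z}{1-\gamma_jq_z}.
$$
This is strictly decreasing in $j$. If $q_z<q_h$, then $a_j(z)/a_j(h)$ is strictly increasing in $j$. If every ad $y$ of a list $Y$ has $a_j(y)\ge t$ at the position $j$ that it occupies, then $e_y\ge t(1-\gamma_jq_y)$, and telescoping gives
\begin{equation}
\label{eq:tele}
V_s(Y)\ge t\,(1-\rho_s(Y)).
\end{equation}
The same holds with the inequalities reversed.

Adjusted ecpms no longer give a single ranking, but they do determine on which side of the leader each ad lies.

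\begin{theorem}
\label{thm:sep}
Let $(P,h,Q)$ be an optimal list whose leader $h$ is in position $m$. Then $a_m(z)>a_m(h)$ for all $z\in P$, and $a_m(z)\le a_m(h)$ for all $z\in Q$.
\end{theorem}

\begin{proof}
Put $t=a_m(h)$ and $\delta_z=e_z-t(1-\gamma_mq_z)$. Then $\delta_z$ has the sign of $a_m(z)-t$, and $\delta_h=0$.

Let $y$ and $y'$ be in positions $j$ and $j+1$. Exchanging them does not help, so $a_j(y)\ge a_j(y')>a_{j+1}(y')$. Hence, at its own position, each ad of $P$ has adjusted ecpm above $t$, and each ad of $Q$ has adjusted ecpm below $t$.

Fix $z\ne h$. Let $Y$ be the segment strictly between $z$ and $h$, let $i$ be the position of the higher of these two ads, and let $\rho=\gamma_i\rho_{i+1}(Y)<1$. Then
\begin{align*}
V_i(z,Y,h)-V_i(h,Y,z)
&=e_z(1-\rho q_h)-e_h(1-\rho q_z)-\gamma_i(q_h-q_z)V_{i+1}(Y)\\
&=\delta_z(1-\rho q_h)+(q_h-q_z)\bigl[t(\gamma_m-\rho)-\gamma_iV_{i+1}(Y)\bigr].
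\end{align*}
If $z\in P$, the left side is nonnegative. By~\eqref{eq:tele}, $\gamma_iV_{i+1}(Y)\ge t(\gamma_i-\rho)>t(\gamma_m-\rho)$, so $\delta_z>0$. If $z\in Q$, then $i=m$ and the left side is nonpositive. The reverse of~\eqref{eq:tele} makes the bracket nonnegative, so $\delta_z\le0$.
\end{proof}

\subsection{Dominance of the Leader}

The next theorem says that if the leader does not pass a neighboring group of ads, then no ad from its other side can pass that group in its place.

\begin{theorem}
\label{thm:dom}
Let $(P,h,Q)$ be an optimal list whose leader $h$ is in position $m$.
\begin{enumerate}
\item[(i)] If $Y$ is a nonempty final segment of $P$ and $g\in Q$, then no $(m-|Y|)$-optimal order of $Y\cup\{g\}$ begins with $g$.
\item[(ii)] If $Y$ is a nonempty initial segment of $Q$ and $g\in P$, then no $m$-optimal order of $Y\cup\{g\}$ ends with $g$.
\end{enumerate}
\end{theorem}

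\begin{proof}
Let $i=m-|Y|$ in (i) and $i=m$ in (ii). Let $Y^0$ be an $i$-optimal and $Y^1$ an $(i+1)$-optimal order of $Y$, and put $\rho=\rho_i(Y)$. The best value of $Y\cup\{z\}$ with $z$ first, minus the best value with $z$ last, is
$$
\Delta(z)=(1-\rho)e_z+\gamma_iq_zV_{i+1}(Y^1)-V_i(Y^0).
$$
With $t$ and $\delta_g$ as in the previous proof,
$$
\Delta(h)-\Delta(g)=-(1-\rho)\delta_g+(q_h-q_g)\bigl[\gamma_iV_{i+1}(Y^1)-t\gamma_m(1-\rho)\bigr].
$$

In (i), Theorem~\ref{thm:sep} gives $\delta_g\le0$, and $a_j(y)>t$ for all $y\in Y$ and $j\le m$. Since $\gamma_i\rho_{i+1}(Y)=\gamma_m\rho$, inequality~\eqref{eq:tele} gives
$\gamma_iV_{i+1}(Y^1)\ge t(\gamma_i-\gamma_m\rho)>t\gamma_m(1-\rho)$.
So $\Delta(g)<\Delta(h)$, and $\Delta(h)\le0$ by the segment rule.

In (ii), we have $\delta_g>0$, and $a_j(y)\le t$ for all $y\in Y$ and $j\ge m$. Hence $V_{m+1}(Y^1)\le V_m(Y^1)\le t(1-\rho)$. So $\Delta(g)>\Delta(h)\ge0$.
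\end{proof}

\subsection{Block Substructure in Optimal Lists}

Let $L$ and $L'$ be two orders of the same ads. The {\em rank} of an ad is its place within its list, regardless of where the list starts on the page. Cut both lists after every rank $r$ for which their first $r$ entries form the same set. We call the resulting pieces the {\em blocks} of the pair. A block has the same ads and the same ranks in both lists, and may be a single ad.

\begin{theorem}
\label{thm:blocks}
In every strict instance the following hold.
\begin{enumerate}
\item[(a)] If $(P,h,Q)$ is $s$-optimal with leader $h$, then every $s$-optimal order and every $(s+1)$-optimal order of $P\cup Q$ begins with $P$.
\item[(b)] If $L$ and $L'$ are $s$-optimal orders of the same ads, then the leader of each block is first in that block in one list and last in the other.
\item[(c)] If $L$ is an $s$-optimal and $L'$ an $(s+1)$-optimal order of the same ads, then the leader of each block is first in that block in $L$ and last in $L'$.
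\end{enumerate}
\end{theorem}

\begin{proof}
We prove the three parts together, for all strict instances, by induction on the number $n$ of ads. They are trivial for $n\le1$. By renumbering positions we may take $s=1$.

\medskip\noindent{\em Part (a).}
Let $S=(P,h,Q)$ and $m=|P|+1$. Call an order of $P\cup Q$ {\em bad} if it is $1$-optimal or $2$-optimal and does not begin with $P$. Suppose that a bad order exists.

Multiply the ecpms in $P$ by $\tau\ge1$. The part of a list's value that comes from the ads of $P$ is maximized exactly when the list starts with an optimal order of $P$. Indeed, moving all other ads below $P$ strictly increases the reach of each ad of $P$ that moves. Thus $S$ remains optimal for all $\tau\ge1$, and for large $\tau$ there is no bad order. The set of $\tau\ge1$ that admit a bad order is closed, so it has a largest element. Fix this $\tau$ and a bad order $B$.

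By taking limits from above, there are also a $1$-optimal order $G$ and a $2$-optimal order $G'$ of $P\cup Q$ that begin with $P$. By the segment rule we may take
$$
G=(P,Q^\circ),\qquad G'=(P^\circ,Q),
$$
where $P$ and $Q$ are ordered as in $S$, the list $Q^\circ$ is an $m$-optimal order of $Q$, and $P^\circ$ is a $2$-optimal order of $P$.

Compare $B$ with $G$ if $B$ is $1$-optimal, and with $G'$ otherwise. Since $B$ is bad, one block contains ads of both $P$ and $Q$. Earlier blocks lie in $P$, and later blocks lie in $Q$. Let $g$ be the leader of this block, and let $N_P\subseteq P$ and $N_Q\subseteq Q$ be its other ads. We apply (b) for $n-1$ ads. If $g\in P$, then $g$ is first in the block in $G$ (or $G'$) and last in $B$. If $g\in Q$, the reverse holds. There are four cases.

\smallskip\noindent{\em Case 1: $B$ is $1$-optimal and $g\in P$.}
The rank of $g$ in $B$ is at least $m$. Apply (c) to $B$ and $G'$, and let $g'$ be the leader of the block of this pair that contains $g$. Either $g'=g$, or $g'$ precedes $g$ in $B$ and $q_{g'}>q_g$. In both cases $g'\in P$, because the only ads of $Q$ before $g$ in $B$ are those of $N_Q$, whose continuation probabilities are below $q_g$. But $g'$ is last in its block in $G'$, so its rank there is at least $m$. Hence $g'\in Q$, a contradiction.

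\smallskip\noindent{\em Case 2: $B$ is $2$-optimal and $g\in Q$.}
The rank of $g$ in $B$ is less than $m$. Apply (c) to $G$ and $B$, and let $g'$ lead the block that contains $g$. Either $g'=g$, or $g'$ follows $g$ in $B$ and $q_{g'}>q_g$. So $g'\in Q$. But $g'$ is first in its block in $G$, so its rank there is less than $m$. Hence $g'\in P$, a contradiction.

\smallskip\noindent{\em Case 3: $B$ is $1$-optimal and $g\in Q$.}
Here $N_P$ is a nonempty final segment of $P$, and $Q^\circ$ starts with $N_Q$ followed by $g$. Apply (c) to $Q^\circ$ and $Q$. All ads before $g$ in $Q^\circ$ have smaller continuation probability, so $g$ starts its block. Thus $Q$ also begins with $N_Q$.

It follows that $S$ has a segment of the form $(N_P,h,N_Q)$ starting at position $i=m-|N_P|$. It omits $g$, so (a) applies to it by induction. In $B$, the ad $g$ is in position $i$ and is followed by an $(i+1)$-optimal order of $N_P\cup N_Q$. By (a), that order begins with $N_P$. So some $i$-optimal order of $N_P\cup\{g\}$ begins with $g$, contrary to Theorem~\ref{thm:dom}(i).

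\smallskip\noindent{\em Case 4: $B$ is $2$-optimal and $g\in P$.}
Here $N_Q$ is a nonempty initial segment of $Q$, and $P^\circ$ finishes with $g$ followed by $N_P$. Apply (c) to $P$ and $P^\circ$. All ads after $g$ in $P^\circ$ have smaller continuation probability, so $g$ ends its block. Thus $P$ also ends with $N_P$.

Again $S$ has a segment $(N_P,h,N_Q)$ starting at $i=m-|N_P|$. Starting at position $i$, the list $B$ has an $i$-optimal order of $N_P\cup N_Q$ followed by $g$. By (a), that order begins with $N_P$. So some $m$-optimal order of $N_Q\cup\{g\}$ ends with $g$, contrary to Theorem~\ref{thm:dom}(ii). This proves (a).

\medskip\noindent{\em Parts (b) and (c).}
Write $L=(P,h,Q)$ and $L'=(P',h,Q')$, where $h$ is the leader. Here $L$ is $1$-optimal and $L'$ is $s'$-optimal, with $s'\in\{1,2\}$.

Suppose first that $|P|\le|P'|$. Theorem~\ref{thm:sep} and the monotonicity of $a_j(z)/a_j(h)$ give $P\subseteq P'$. By (a) for $L'$ and the segment rule, the list $P'$ is an initial segment of an $s'$-optimal order of the ads other than $h$. By (a) for $L$, that order begins with $P$. Hence $L'$ begins with $P$. In the same way, the list $Q$ is a final segment of a $2$-optimal order of the ads other than $h$, and by (a) for $L'$ that order ends with $Q'$. Hence $L$ ends with $Q'$.

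So the pair has cuts after $P$ and before $Q'$. Between these cuts $h$ is first in $L$ and last in $L'$, and this piece is therefore one block of the required form. The two outer pieces are handled by induction. This proves (b), where we may assume $|P|\le|P'|$ by symmetry.

For (c) it remains to show that $|P|\le|P'|$. We slide the list down the page continuously, by putting
$$
\gamma_j(\theta)=(1-\theta)\gamma_j+\theta\gamma_{j+1}\qquad(0\le\theta\le1).
$$
Each $\theta$ gives a strict instance. The list $L$ is $1$-optimal at $\theta=0$, and $L'$ is $1$-optimal at $\theta=1$.

\begin{claim}
\label{cl:slide}
Let $H=(h,N)$ and $K=(N',h)$ be orders of the same set of at least two and at most $n$ ads, with leader $h$. Suppose that both are $i$-optimal at $\theta$. Then $H$ is not $i$-optimal just above $\theta$, and $K$ is not $i$-optimal just below $\theta$.
\end{claim}

\begin{proof}
Apply (c) inductively to $N'$ and $N$. Each block reads $(g,M')$ in $K$ and $(M,g)$ in $H$, and $M$ and $M'$ occupy the same positions. By the segment rule we may assume that $M=M'$ in every block: we alter $K$ when proving the assertion about $H$, and alter $H$ when proving the assertion about $K$. Now no ad other than $h$ is lower in $K$ than in $H$.

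Fix $j$ with $i<j\le i+|N|$. The ads in positions $j$ and beyond in $H$ are then those in $K$, with $h$ replaced by some ad $z$. The probability of reaching position $j$ is larger in $H$, by the factor $q_h/q_z$. Theorem~\ref{thm:sep} applied to $K$, together with $q_z<q_h$, gives $e_z>e_h$. So substituting $z$ for the last ad $h$ improves the part of $K$ from position $j$ on. The corresponding part of $H$ is an optimal order of these same ads, and so is at least as good as the result.

Thus positions $j$ and beyond contribute strictly more to $V_i(H)$ than to $V_i(K)$. This contribution equals $\gamma_{j-1}\,\partial V_i/\partial\gamma_{j-1}$. Every $\gamma_{j-1}(\theta)$ has negative derivative, and hence so does $V_i(H)-V_i(K)$ at $\theta$.
\end{proof}

Values are polynomials in $\theta$, so finitely many points divide $[0,1]$ into open intervals on which the set of optimal orders is constant. Let $X$ be optimal at one of these points. Let $X^+$ be optimal on the interval just above it, and hence also at the point itself. If $h$ were higher in $X^+$ than in $X$, then by (b) its block would have the form $H$ in $X^+$ and $K$ in $X$. This contradicts Claim~\ref{cl:slide} and the segment rule. Similarly, an order that is optimal on the interval just below cannot place $h$ lower than $X$ does. So the rank of $h$ never decreases as $\theta$ grows, and $|P|\le|P'|$.
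\end{proof}

\subsection{Monotonicity of Position and Click Probability}
\label{sec:mono}

We now return to the general model of Section~\ref{sec:model} and prove the main theorem.

\begin{theorem}
\label{thm:main}
Every log-concave sequence of multipliers is position-monotone. That is, ties among optimal assignments can be broken so that a bidder who raises her bid, with the other bids fixed, never moves to a lower position. Her click probability does not decrease either.
\end{theorem}

\begin{proof}
Fix a bidder $x$. The value of each assignment is affine in $e_x$, with slope equal to the reach of $x$. Adding the optimality inequalities at two values of $e_x$ shows that her reach does not decrease, which settles click probability. For position, we first consider a strict instance.

\begin{claim}
\label{cl:interval}
Let $L$ and $L'$ be $s$-optimal orders of the same ads, with $x$ higher in $L$. Then there is an interval $I$ of positions that holds the same set of ads, including $x$, in both lists, and such that every ad of $I$ above $x$ in $L$ is also above $x$ in $L'$.
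\end{claim}

\begin{proof}
We use induction on the length. By Theorem~\ref{thm:blocks}(b), the block containing $x$ reads $H=(h,N)$ in one list and $K=(N',h)$ in the other. If $x=h$, let $I$ be this block. Otherwise apply Theorem~\ref{thm:blocks}(c) to $N'$ and $N$. The sub-block containing $x$ reads $(g,M')$ in $K$ and $(M,g)$ in $H$, with $M$ and $M'$ in the same positions. If $x\in M$, apply induction to $M$ and $M'$.

If $x=g$, then $x$ is higher in $K$, so $K$ belongs to $L$. The ads above $x$ in $K$ are those of the earlier sub-blocks, and they are also above $x$ in $H$. So $I$ can again be the whole block.
\end{proof}

Exchange the contents of $I$ between the two lists. Both remain optimal by the segment rule. The set of ads above $x$ strictly shrinks in $L'$ and strictly grows in $L$. This proves the following property.
\begin{quote}
$(*)$ If $L$ and $L'$ are optimal and $x$ is higher in $L$, then some optimal solution gives $x$ more reach than $L'$ does, and some optimal solution gives $x$ less reach than $L$ does.
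\end{quote}
As $e_x$ varies, the set of optimal orders changes at only finitely many points. The orders that are optimal just above such a point are the optimal ones at the point that maximize the reach of $x$. By $(*)$, they place $x$ at least as high as every order that is optimal at the point. The orders that are optimal just below minimize her reach, and by $(*)$ they place her at least as low. So in a strict instance position is monotone under every choice of optimal orders.

For a general instance, put $\gamma_j=0$ for $j\ge k$. An order of all $n$ ads is then optimal exactly when its first $k$ entries form an optimal assignment. Replace the parameters by
$$
(1-\varepsilon)\gamma_j+\frac{\varepsilon}{j+1},\qquad
(1-\varepsilon)q_i+\frac{\varepsilon}{i+1},\qquad
e_i+\varepsilon .
$$
This instance is strict for all small $\varepsilon>0$. Values are polynomials in $\varepsilon$, so for each bid vector some order is optimal for all sufficiently small $\varepsilon>0$. Select the lexicographically first such order and assign its first $k$ ads. By continuity this assignment is optimal at $\varepsilon=0$. For any two bids of $x$, one value of $\varepsilon$ is small enough for both, and the strict case applies. (If $p_x=0$, the selection does not depend on her bid.)
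\end{proof}

\section{Failure of Position Monotonicity}
\label{sec:fail}

It is natural to hope that Theorem~\ref{thm:main} holds for all multipliers. The following example shows that it does not.

\begin{example}
\label{ex:four}
Let $\lambda=(1,\,0.1,\,0.1,\,0.1)$, and take these five bidders:
\begin{center}
\begin{tabular}{l|ccccc}
Bidder & $v$ & $x$ & $g$ & $y$ & $f$\\ \hline
$e_i$ & $30$ & $600$ or $700$ & $560$ & $999$ & $1001$\\
$q_i$ & $1$ & $0.5$ & $0.5$ & $0.02$ & $0.003$
\end{tabular}
\end{center}
An assignment headed by $v$, $x$ or $g$ is worth less than $999$, so the first ad is $f$ or $y$. Since $\gamma_2=\gamma_3=1$, the other three assigned ads are sorted by $e_i/(1-q_i)$, which is the order of the table. Checking the four choices in each case, the best assignments headed by $f$ and by $y$ are
$$
(f,x,g,y),\ \text{worth } 1001+0.0003\,(e_x+529.75),\qquad
(y,v,x,f),\ \text{worth } 999+0.002\,(e_x+530.5).
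$$
At $e_x=600$ these values are about $1001.34$ and $1001.26$. At $e_x=700$ they are about $1001.37$ and $1001.46$. So raising her bid moves $x$ from the second position to the third.
\end{example}

\subsection{A Criterion for Failure}

The example generalizes whenever an early ratio $\gamma_i$ is smaller than the last ratio, and the ratios do not rise sharply at the end.

\begin{theorem}
\label{thm:fail}
Suppose that for some $i\le k-3$,
$$
d=\gamma_{k-1}-\gamma_i>0
\qquad\text{and}\qquad
\gamma_{k-1}-\gamma_{k-2}<\frac{\gamma_{k-2}\,d^2}{4(1-\gamma_i)}.
$$
Then the multipliers are not position-monotone.
\end{theorem}

\begin{proof}
Take $c=\gamma_i+d/2$ and $q$ slightly below $d/(2(1-\gamma_i))$. Then $c,q\in(0,1)$ and
\begin{equation}
\label{eq:cq}
c<\gamma_{k-1}<\gamma_{k-2}\bigl(1+q(\gamma_{k-1}-c)\bigr),
\qquad q(1-\gamma_i)<c-\gamma_i .
\end{equation}
Let $e=1-cq$, and let $u$ be the ad $(e,q)$. Define
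$$
W_k=1,\qquad W_j=e+\gamma_jqW_{j+1}=1+q(\gamma_jW_{j+1}-c).
$$
For $j<k$, $W_j$ is strictly decreasing in $c$. After a small change of $c$ that preserves~\eqref{eq:cq}, we may assume that none of these numbers equals $1$.

Put $\alpha=\gamma_{k-2}W_{k-1}$. By~\eqref{eq:cq}, $\alpha>\gamma_{k-1}>c$, so $W_{k-1}$ and $W_{k-2}$ exceed $1$. By induction every $W_j$ is at most $(1-cq)/(1-q)$. The last inequality of~\eqref{eq:cq} then gives $\gamma_iW_{i+1}<c$, so $W_i<1$. Let $r\le k-3$ be the largest index with $W_r<1$.

We build a counterexample on positions $r,\dots,k$ in which all continuation probabilities are below $1$. This suffices, because $r-1$ further ads with continuation probability $1/2$ and a large enough common ecpm will occupy the first $r-1$ positions. All click-through rates are $1$.

Start with two ads $f=y=(1,0)$ and $k-r$ copies of $u$. By backward induction, for $j>r$ the best value of positions $j,\dots,k$, given that $j$ is reached, is $W_j$. It is attained only by copies of $u$ followed by $f$ or $y$ in position $k$. Since $W_r<1$, position $r$ must also hold $f$ or $y$.

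Name three of the copies $v,x,g$, and slightly raise the ecpm of the remaining copies, which form a set $U$ (possibly empty). The best fillings of positions $r+1,\dots,k$ now consist of $U$, then two of $v,x,g$, and then whichever of $f,y$ is available. These conclusions rest on finitely many strict inequalities, so they survive all sufficiently small changes to $v,x,g,f,y$.

Let $\kappa=\alpha-\gamma_{k-1}>0$ and $\mu=\gamma_{k-2}q\in(0,1)$. For a small $\eta>0$, set
$$
x=(e,q),\qquad g=(e-\kappa\eta,\ q),\qquad v=\bigl(e-(\alpha+\mu\kappa)\eta,\ q+\eta\bigr).
$$
If the last ad has ecpm $\omega$, then placing $(z,z')$ in positions $k-2$ and $k-1$ gives the last three positions the value
$Z_\omega(z,z')=e_z+\gamma_{k-2}q_z(e_{z'}+\gamma_{k-1}q_{z'}\omega)$. Direct substitution gives
\begin{gather*}
Z_1(v,x)=Z_1(x,g)=W_{k-2}-\mu\kappa\eta,\\
Z_1(g,x)=W_{k-2}-\kappa\eta,\qquad
Z_1(x,v)=W_{k-2}-\mu(1+\mu)\kappa\eta .
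\end{gather*}
Also $Z_1(v,g)<Z_1(v,x)$ and $Z_1(g,v)<Z_1(x,v)$. So for $\omega$ near $1$ only $(v,x)$ and $(x,g)$ compete, and
$$
Z_\omega(v,x)-Z_\omega(x,g)=\mu\gamma_{k-1}\eta\,(\omega-1).
$$

Finally, for a small $\delta>0$, set $e_f=1+\delta$ and $e_y=1-\delta$. For small positive $q_f$ and $q_y$, the only candidates for the optimum are
$$
S=(f,U,x,g,y)\qquad\text{and}\qquad S'=(y,U,v,x,f).
$$
Their values $X$ and $X'$ from position $r+1$ on are close to $W_{r+1}$ and do not depend on $q_f$ or $q_y$. Choose
$$
q_f=\delta^2,\qquad q_y=\frac{2\delta+\gamma_r\delta^2X}{\gamma_rX'} .
$$
Then $S$ and $S'$ have equal value. The reach of $x$ in $S'$ is $\gamma_{k-2}q_vq_y/q_f$ times her reach in $S$, and this factor exceeds $1$ for small $\delta$. So at a slightly lower bid every optimal assignment has $x$ in position $k-2$, and at a slightly higher bid every optimal assignment has her in position $k-1$.
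\end{proof}

For instance, four positions fail whenever $\gamma_1<\gamma_3\le\gamma_2$. If the ratios of an infinite sequence of multipliers converge to a limit that exceeds one of them, then the first $k$ multipliers fail for all large $k$. This covers every power law $\lambda_j=j^{-\beta}$ with $\beta>0$, and every positive nonincreasing log-convex sequence that is not geometric.

\subsection{Characterization of Attention Curves}

An {\em attention curve} is any nonincreasing function $\Lambda:[0,T)\to(0,1]$, where $0<T\le\infty$. A {\em layout} consists of an ad height $\ell>0$ and a number $k$ of positions with $(k-1)\ell<T$. Its multipliers are $\lambda_j=\Lambda((j-1)\ell)$.

\begin{theorem}
\label{thm:iff}
An attention curve $\Lambda$ gives position-monotone multipliers in every layout if and only if $\log\Lambda$ is concave.
\end{theorem}

\begin{proof}
If $\psi=\log\Lambda$ is concave, then every layout has log-concave multipliers, and Theorem~\ref{thm:main} applies.

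Otherwise there are $t_0<t_1<t_2$ such that the slopes $\sigma_0$ and $\sigma_1$ of the chords of $\psi$ over $[t_0,t_1]$ and $[t_1,t_2]$ satisfy $\sigma_0<\sigma_1\le0$. Since $\psi$ is nonincreasing, Lebesgue's theorem says that it is differentiable almost everywhere and that $\int_{t_1}^{t_2}\psi'\ge\psi(t_2)-\psi(t_1)$. So there is a point $t\in(t_1,t_2)$ with $\sigma=\psi'(t)\ge\sigma_1$.

Take $\ell=t/(k-2)$ and let $k\to\infty$. The last three multipliers are $\Lambda(t-\ell)$, $\Lambda(t)$ and $\Lambda(t+\ell)$. Hence both $\gamma_{k-2}$ and $\gamma_{k-1}$ are $1+\sigma\ell+o(\ell)$.

The interval $[t_0,t_1]$ is covered by at most $(t_1-t_0)/\ell+2$ consecutive grid intervals, over which $\psi$ falls by at least $-\sigma_0(t_1-t_0)$. So some $i\le k-3$ has $\gamma_i\le1+\sigma_0\ell+o(\ell)$. Thus $d=\gamma_{k-1}-\gamma_i\ge(\sigma-\sigma_0)\ell-o(\ell)$, and $1-\gamma_i=d+O(\ell)=O(d)$. It follows that $\gamma_{k-2}d^2/(4(1-\gamma_i))=\Omega(\ell)$, whereas $\gamma_{k-1}-\gamma_{k-2}=o(\ell)$. Theorem~\ref{thm:fail} applies for large $k$.
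\end{proof}

\subsection{Three Positions}

Example~\ref{ex:four} uses as few positions as possible.

\begin{theorem}
\label{thm:three}
For $k\le3$, all multipliers are position-monotone.
\end{theorem}

\begin{proof}
Perturbing the $q_i$ and $e_i$ as in the proof of Theorem~\ref{thm:main}, we may assume that all $q_i$ lie in $(0,1)$, and it suffices to check $(*)$. This is immediate if $x$ has more reach in $L$ than in $L'$, as she does when she is first in $L$ or unassigned in $L'$.

In the remaining case $L=(f,x,g)$, $L'=(y,v,x)$ and $q_f\le\gamma_2q_yq_v$. So $f\notin\{y,v\}$ and $q_f<q_y$. Comparing $L$ with $(f,v,x)$ gives $V_2(x,g)\ge V_2(v,x)$. If $g\ne y$, comparing $L'$ with $(y,x,g)$ gives the reverse inequality. Then $(y,x,g)$ and $(f,v,x)$ are both optimal, which proves $(*)$.

If $g=y$, comparing $L'$ with $(y,x,f)$ gives $V_2(x,y)\ge V_2(v,x)\ge V_2(x,f)$, so $e_y\ge e_f$. But then
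$$
V_1(y,x,f)-V_1(f,x,y)=(e_y-e_f)(1-\gamma_1\gamma_2q_xq_f)+\gamma_1(q_y-q_f)(e_x+\gamma_2q_xe_f)>0,
$$
contrary to the optimality of $L$.
\end{proof}

\section{Computing the Optimal Assignment}
\label{sec:alg}

In this section all multipliers equal $1$, as in~\cite{AFMP}, and we count arithmetic operations and comparisons. Write $a_i=e_i/(1-q_i)$, with $a_i=\infty$ if $q_i=1$, and break ties in $a_i$ by index. We use two results of~\cite{AFMP}.
\begin{itemize}
\item Listing a set of ads in decreasing order of $a_i$ is optimal for that set~\cite[Theorem~1]{AFMP}.
\item An optimal assignment can be found with $O(k^2)$ time and $O(k^2)$ {\em range queries}. A range query asks for the ad that maximizes a given linear function of $(e_i,q_i)$ over an interval of this order, delimited by ads already chosen. Any $m$ ads can be preprocessed in $O(m\log m)$ time so that a range query on them takes $O(\log^2m)$ time~\cite[Theorem~3 and Section~4.2]{AFMP}.
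\end{itemize}

\subsection{Dynamic Programming with Thresholds}

Number the ads so that $a_1\le\dots\le a_n$. Let $F_i(j)$ be the best value of a list of at most $j$ of the first $i$ ads. Then $F_0(j)=F_i(0)=0$, and as in~\cite{AFMP,KM},
$$
F_i(j)=\max\{F_{i-1}(j),\ e_i+q_iF_{i-1}(j-1)\}.
$$
Let $D_i(j)=e_i+q_iF_{i-1}(j-1)-F_{i-1}(j)$ be the gain from using ad $i$.

\begin{claim}
\label{cl:threshold}
If $D_i(j)\ge0$, then $D_i(j+1)\ge0$.
\end{claim}

\begin{proof}
Call a nonnegative sequence $G$ log-convex if $G(j)^2\le G(j-1)G(j+1)$ for all $j\ge1$. Such a sequence is convex, and it stays log-convex when a nonnegative constant is added.

As long as $a_i$ is finite, we show by induction that $a_i-F_i$ is nonnegative and log-convex, starting from $a_0=0$. By induction the nonincreasing sequence $G=a_i-F_{i-1}$ has these properties. So $G(j)=G(0)r_1\cdots r_j$ for some $0\le r_1\le r_2\le\cdots$. For $j\ge1$,
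$$
a_i-F_i(j)=\min\{G(j),\,q_iG(j-1)\}.
$$
This is $G(0)$ times the product of the $j$ smallest of $q_i,r_1,r_2,\dots$, so $a_i-F_i$ is log-convex. Moreover $D_i(j)=G(j-1)(r_j-q_i)$, which gives the claim for these ads.

The ads with $q_i=1$ come last, and $F$ is concave when we reach them. Each of them inserts $e_i$ into the sorted sequence of increments of $F$. So $F$ stays concave, and $D_i$ is nondecreasing.
\end{proof}

Store the pairs $(F(j-1),F(j))$, for $j=1,\dots,k$, in order in a balanced tree. Each node carries its subtree size and a pending affine map to be applied to all numbers in its subtree. These maps are composed and pushed down along the paths that we visit.

To process ad $i$, search for the least $j$ with $D_i(j)\ge0$. By Claim~\ref{cl:threshold}, one descent suffices. If there is no such $j$, nothing changes. Otherwise put $w=F(j-1)$, apply the map $t\mapsto e_i+q_it$ to pairs $j,\dots,k$, insert the pair $(w,\,e_i+q_iw)$ before them, and delete the last pair. This takes $O(\log k)$ time.

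The recorded thresholds let us trace back an optimal list in $O(n)$ time. If it has fewer than $k$ ads, we append unused ones. Including the sort, the total time is $O(n\log n)$.

\subsection{An Algorithm with Optimal Running Time}

\begin{theorem}
\label{thm:time}
For $n$ Markovian bidders and $k$ positions without multipliers, where $2\le k\le n$, an optimal assignment can be found in $O(n\log k)$ time. Every algebraic computation tree that finds one has depth $\Omega(n\log k)$.
\end{theorem}

\begin{proof}
If $n\le k^3$, the algorithm above suffices. Otherwise split the ads arbitrarily into $\lceil n/k^3\rceil$ groups of size at most $k^3$, and sort and preprocess each group for range queries. This takes $O(n\log k)$ time. To answer a query, locate its endpoints in each group by binary search, query each group, and take the best answer. All $O(k^2)$ queries together take $O((n/k^3)\,k^2\log^2k)=O(n)$ time.

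For the lower bound we use Ben-Or's theorem~\cite{BenOr}: an algebraic computation tree that decides membership in a subset of $\mathbb{R}^m$ with $C$ connected components has depth at least $\Omega(\log C)-O(m)$. Every ad must be read in the worst case, so we may assume that $k$ is larger than any fixed constant.

If $n<2k$, take $k$ ads with $q_i=1/2$ and $e_i\in[1,2]$, and let all others be $(0,0)$. An optimal assignment sorts these $k$ ecpms, after which $O(k)$ comparisons decide whether they are distinct. The inputs with distinct ecpms form $k!$ components, so the depth is $\Omega(k\log k)$.

If $n\ge2k$, let $w_0=0$ and $w_j=(1+w_{j-1}^2)/2$. This sequence is strictly increasing and stays below $1$. Take $k$ fixed ads $z_1,\dots,z_k$, where $z_j$ has $q=w_{j-1}$ and $e=(1-q^2)/2$. Take $n-k$ variable ads with $q\in[0,1]$ and $e=(1-q^2+\delta^2)/2$, for a small fixed $\delta>0$. We use the identity
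$$
\frac{1-q^2}{2}+qw_{j-1}=w_j-\frac{(q-w_{j-1})^2}{2}.
$$
It shows that $(z_k,\dots,z_1)$ has value $w_k$. If every variable $q$ is at distance at least $\delta$ from all of $w_0,\dots,w_{k-1}$, then by induction every list of $j\le k$ ads has value at most $w_j$. If instead some variable $q$ is at distance less than $\delta$ from $w_{j-1}$, then substituting that ad for $z_j$ gives a value above $w_k$.

So for small $\delta$, the inputs with optimal value $w_k$ form a set with $k^{n-k}$ components. Building the instance and evaluating the returned assignment take $O(n)$ operations. Hence the depth is $\Omega(n\log k)$.
\end{proof}

\section{Concluding Remarks}
\label{sec:concl}

Whether an efficient auction allows intuitive bidding depends on the shape of the user's attention curve. Log-concave curves allow it in every layout, and every other curve has a layout in which a higher bid can lead to a lower position.

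Theorem~\ref{thm:iff} characterizes curves, not individual finite sequences of multipliers. For a single sequence, log-concavity is sufficient but, by Theorem~\ref{thm:three}, not necessary. We have not classified the sequences with $k\ge4$ that are covered by neither Theorem~\ref{thm:main} nor Theorem~\ref{thm:fail}. It would also be interesting to treat continuation probabilities that are not the product of an ad factor and a position factor. Finally, Theorem~\ref{thm:time} concerns the assignment alone. Running the algorithm once for each winner gives the VCG prices in $O(nk\log k)$ time, and we do not know whether near-linear time is possible.

\end{document}
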